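\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\KK{\mathbb{K}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\ve{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pic}{Pic}

\begin{document}
\begin{center}
{\large {\bf Volume forms and degree growth of irreducible difference systems of zero algebraic entropy}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

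\begin{abstract}
Non-autonomous birational difference systems of arbitrary order are studied under the assumption that the algebraic entropy is zero. It is proved that an irreducible system with unbounded degrees preserves a rational volume form, possibly multivalued, up to a factor independent of the dependent variables. Neither singularity confinement nor a Lax pair nor an integrable autonomous limit is assumed. If moreover the system acts by isomorphisms on a rational space of initial conditions with pseudo-effective anti-canonical class, and its iterates are irreducible, then its order is even and its degrees grow exactly quadratically. In particular there is no irreducible discrete Painlev\'e system of this kind in any odd order.
\end{abstract}

\section{Introduction}

Singularity confinement \cite{GRP1991} produced many discrete Painlev\'e equations, but it does not exclude chaotic mappings \cite{HV1998}. The vanishing of the algebraic entropy \cite{BV1999} has therefore become the working definition of integrability for birational difference equations. In order two its geometric meaning is understood. Sakai \cite{Sakai2001} attached the discrete Painlev\'e equations to rational surfaces with a distinguished anti-canonical divisor, and Takenawa \cite{Takenawa2001} deduced that their degrees grow at most quadratically. Conversely, Mase \cite{Mase2018} showed that a second-order equation with a space of initial conditions, zero entropy and unbounded degrees belongs to Sakai's list. The autonomous case goes back to Gizatullin \cite{Gizatullin1980} and Diller and Favre \cite{DF2001}.

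In higher order the theory has proceeded by examples. Carstea and Takenawa \cite{CT2019} lifted two 4-dimensional systems to pseudo-isomorphisms of rational varieties. In both cases they found an invariant volume form, whose divisor determines the symmetry lattice, and quadratic degree growth. For a general mapping of zero entropy much less is known. Hu \cite{Hu2026} recently proved the bound $O(n^{2d-2})$ for the degrees of autonomous mappings in dimension $d$. This bound is attained on abelian varieties, and quartic growth occurs on a rational threefold \cite{Urech2018}. These examples, however, reduce to systems of lower order.

In this paper we show that such features of the Painlev\'e systems are forced by zero entropy and irreducibility. Consider a birational system
\begin{align}\label{system}
\bar{x}_i=\varphi_i(x_1,\dots,x_d;a)\quad (i=1,\dots,d),\qquad \bar{a}=\tau(a),
\end{align}
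where $\tau$ is any invertible evolution of the coefficients. We call it irreducible if no change of variables, with coefficients algebraic in $a$, splits off a closed subsystem of smaller positive order. Suppose that \eqref{system} is irreducible, that its entropy is zero and that its degrees are unbounded. Our first result (Theorem~\ref{volumeform}) is that there are an integer $r\geq1$ and a non-zero rational form
\begin{align*}
\omega=\phi(x;a)\,(dx_1\wedge\dots\wedge dx_d)^{r}\qquad\mbox{with}\qquad \bar{\omega}=c(a)\,\omega .
\end{align*}
The form is essentially unique, and no geometric hypothesis is needed. When a space of initial conditions exists, $\omega$ gives an invariant decomposition of the anti-canonical class, which is the datum from which the constructions of \cite{Sakai2001,CT2019} start.

Our second result (Theorem~\ref{quadratic}) concerns systems which act by isomorphisms on a smooth rational space of initial conditions with pseudo-effective anti-canonical class. If all iterates are irreducible, then $d$ is even, and the degree of the $n$-th iterate in codimension $i$ is of exact order
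\begin{align*}
n^{2\min(i,\,d-i)}.
\end{align*}
This is the growth of a generic translation on a Lagrangian fibration, although no fibration, symplectic form or autonomous limit is assumed. We do not prove this second result for pseudo-isomorphisms.

The main tools are Seshadri constants and Wronskians. Zero entropy provides a polarisation which is almost invariant, and irreducibility forces its Seshadri constant to be comparable with the $d$-th root of its volume. A Wronskian on the product of two copies of the phase space then shows that a line bundle which is small relative to this polarisation has an invariant rational section. The first result follows because the canonical bundle is small. The second follows because odd order or faster growth would make a non-invariant class small.\\

Some of these tools are borrowed. The construction of fibrations from small Seshadri constants is due to Ein, K\"uchle and Lazarsfeld \cite{EKL1995}, Hwang and Keum \cite{HK2003} and Nakamaye \cite{Nakamaye2005}; see also \cite{AI2020}. We give a version adapted to almost invariant linear systems. The idea of taking a jet determinant on a bundle over $X\times X$ and estimating it along the diagonal comes from the recent work on canonical non-vanishing \cite{OpenAI2026,LogAbundance,JetSurvey}, where $K_X$ is pseudo-effective. Here $X$ may be rational, and the dynamics has to take the place of this positivity. Proposition~\ref{twosolutions} is close in spirit to the jet arguments of Pillay and Ziegler \cite{PZ2003}, and the $\mathfrak{sl}_2$ estimate in Section 6 is that of Hu and Jiang \cite{HJ2024}.\\

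The plan is as follows. Section 2 fixes the setting and lists the results quoted from birational geometry. Section 3 constructs and classifies invariant fibrations. Section 4 contains the Wronskian argument. In Section 5 the volume form is obtained, and in Section 6 the order and the degree growth are determined. Section 7 discusses what remains open.\\

\noindent
{\it Notation}: For $\Q$-divisors, $G\leq G'$ means that $G'-G$ is pseudo-effective. In Sections 4 and 5 the letters $c,C$, with or without subscripts, denote positive constants depending only on $d$.

\section{Difference systems and divisors}

\noindent {\it Difference systems}\\
Let $k$ be an algebraically closed field of characteristic zero. A {\it difference system of order $d$} is the function field $F=k(X)$ of a $d$-dimensional variety, together with an automorphism $\sigma$ of $F$ such that $\sigma(k)=k$. For \eqref{system}, $k$ is the algebraic closure of the field of coefficients, $\sigma|_k$ extends $\tau$, and $\sigma x_i=\varphi_i$.

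A {\it model} is a smooth projective variety with function field $F$. We identify a divisor on a model with its pull-backs to higher models. Then $\sigma$ acts on divisors, with $\sigma\dv\psi=\dv\sigma\psi$, and preserves intersection numbers, nefness and bigness. It also acts on rational differential forms over $k$. Fix an ample divisor $H$ on some model and put
$$\deg_i(n)=(\sigma^nH)^i\cdot H^{d-i}.$$
For $\psi\in F$ let $\deg\psi$ be the intersection of $H^{d-1}$ with the pull-back of a point by $\psi$. For any transcendence basis $x_1,\dots,x_d$, the number $\deg_1(n)$ is comparable with $\max_i\deg\sigma^nx_i$. So it has the growth of the usual degree in the initial values.

\begin{definition}
The system has {\it zero entropy} if $\frac1n\log\deg_1(n)\to0$, and is {\it unbounded} if $\deg_1(n)$, $n\geq 0$, is unbounded. It is {\it irreducible} if there is no field $k\subset E\subset F$ with $\sigma E=E$ and $0<\trdeg_kE<d$.
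\end{definition}

Systems of order one are bounded. Unless otherwise stated we assume:
\begin{itemize}
\item[(A)] $d\geq2$, and the system is irreducible, unbounded and of zero entropy.
\end{itemize}

\noindent {\it Divisors}\\
Fix an algebraically closed field $\KK\supset k$ of large transcendence degree, and extend $\sigma|_k$ to an automorphism of $\KK$. A {\it generic point} $z$ of a $k$-variety $Z$ is a $k$-embedding $k(Z)\to\KK$; its image is written $k(z)$.

For a big $\Q$-divisor $G$ on a model $Y$ and a generic point $z$, put
$$T(G)=\sup\{\ord_z(s)/m~|~0\neq s\in \KK\otimes H^0(Y,mG)\}.$$
Equivalently, $T(G)$ is the largest $t$ for which $G-t\mathcal{E}$ is pseudo-effective, where $\mathcal{E}$ is the exceptional divisor over $z$. The function $T$ is numerical, homogeneous, concave and increasing, and $\vol(G)\leq T(G)^d$. For nef $P$ let $\ve(P)$ be the Seshadri constant at $z$, so that $\ve(P)^d\leq P^d$.

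We write $K$ for the canonical divisor of the model in use. For $a\geq0$, the sections of the multiples of $aK+\Lambda$, regarded as rational pluricanonical forms, do not change under blow-ups. Hence neither do bigness, pseudo-effectivity, $\vol$ and $T$.

A {\it Zariski decomposition} of a big $\Q$-divisor is an expression $G=P+M$ with $P$ nef, $M$ effective, $M\cdot P^{d-1}=0$ and $H^0(mP)=H^0(mG)$ for all sufficiently divisible $m$. We use the following known results.
\begin{itemize}
\item[(F1)] If $P$ is nef and $Q$ is nef and big, then $P\leq d\,\frac{P\cdot Q^{d-1}}{Q^d}\,Q$ (Siu's inequality, Theorem 2.2.15 of \cite{Lazarsfeld2004}).
\item[(F2)] If $\Lambda$ is nef and big and $K+\Lambda$ is big, then $K+\Lambda$ has a Zariski decomposition $P+M$ on every sufficiently high model \cite{BCHM2010}. The exceptional divisors of further blow-ups lie in $\Supp M$. The divisor $M$ does not increase when a nef divisor is added to $\Lambda$.
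\item[(F3)] Let $N$ be nef and $K+N$ pseudo-effective. Then every subsheaf of $\Omega_Y$ has slope at most $(K+N)\cdot\gamma$ for each movable curve class $\gamma$. If a line bundle $B$ has a non-zero map to $\Omega_Y^{\otimes i}$, then $B\leq i(K+N)$.
\item[(F4)] If $N$ is nef and $K+N$ is not pseudo-effective, then a rational curve of $N$-degree at most $2d$ passes through the generic point \cite{BDPP2013,MM1986}. Hence $\ve(N)\leq 2d$.
\item[(F5)] If $B$ is an integral divisor and $B\geq P$, where $P$ is nef and $\ve(P)>d+1$, then $K+B$ separates first-order jets at the generic point (Proposition 6.8 of \cite{ELMNP2009}). Hence $h^0(K+B)\geq2$.
\end{itemize}
Statement (F3) follows from Theorem 1.3 of \cite{CP2019}, applied to a general boundary $\Delta\sim_\Q N+(\mbox{small ample})$. That theorem says that the quotients of the tensor powers of the orbifold cotangent bundle $\mathcal{W}$ have non-negative degree on movable classes. Now $\mathcal{W}$ contains the pull-back of $\Omega_Y$, its determinant is $K+\Delta$, and $\mathcal{W}^*\otimes\det\mathcal{W}=\bigwedge^{d-1}\mathcal{W}$. So (F3) follows by dualising and using \cite{BDPP2013}.\\

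\noindent {\it Finite-dimensional invariant spaces}\\
Let $k'$ be an extension of $k$ to which $\sigma|_k$ is extended as an automorphism. Then $\sigma$ acts on $F'=k'(X)$.

\begin{proposition}\label{rigid}
(a) If $V\subset F'$ is a finite-dimensional $k'$-space and $\sigma V=hV$ for some $h\in F'$, then $\dim V\leq1$.\\
(b) If $\phi\in F'$ and $\sigma\phi\in k'h\phi$ with $h\in F$, then $\phi$ is the product of an element of $k'$ and an element of $F$.\\
(c) Let $V$ be a $\sigma$-stable $k'$-space spanned by $d$ one-forms on $X_{k'}$ which are independent over $F'$. Then $V=k'\otimes V_0$ for a $\sigma$-stable $k$-space $V_0$ of one-forms on $X$.
\end{proposition}

\begin{proof}
(a) Suppose that $\psi$ is a non-constant ratio of elements of $V$. Every $\sigma^n\psi$ is such a ratio, so $\deg\sigma^n\psi$ is bounded. A general specialisation of the coefficients of $\psi$ gives a non-constant $\psi_0\in F$. Since $\sigma^n\psi_0$ is a specialisation of $\sigma^n\psi$, its degree is also bounded. The elements of $F$ with this property form a field mapped into itself by $\sigma$, whose algebraic closure in $F$ is $\sigma$-stable. By irreducibility this field contains a transcendence basis, so the system is bounded. This contradicts (A).

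(b), (c) Take two independent copies of $k'$ and let $k''$ be their compositum. Consider the quotient of the two copies of $\phi$, or the entries of the transition matrix between bases of the two copies of $V$. Together with $1$ they span a finite-dimensional $\sigma$-stable $k''$-space. By (a) they belong to $k''$. Specialising the second copy to $k$ gives the assertions.
\end{proof}

\section{Invariant fibrations}

\noindent {\it A distance between generic points}\\
Let $Z$ be a $k$-variety of dimension $D$. A {\it linear series} $W$ consists of finite-dimensional subspaces $W_m\subset k(Z)$, for $m$ divisible by a fixed integer, such that $W_mW_{m'}\subset W_{m+m'}$ and the ratios of elements of $W_m$ generate $k(Z)$ for large $m$. Define $T(W)$ as above, and put $\vol(W)=\limsup D!\,m^{-D}\dim W_m$. Let $g$ be an automorphism of $k(Z)$ preserving $k$. We call $W$ {\it almost invariant} under $g$ if there are $q\geq 1$ and $w\neq0$ such that
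$$w^{m/q}\,g(W_m)\subset W_{2m}\quad\mbox{whenever }q\,|\,m.$$

For generic points $z,z'$, not necessarily independent, set
\begin{align*}
\rho(z,z')&=\sup\{(\ord_zs-\ord_{z'}s)/m~|~0\neq s\in\KK\otimes W_m\},\\
\nu(t)&=\max\{\trdeg_{k(z)}k(z,z')~|~\rho(z,z')\leq t\}.
\end{align*}
The function $\rho$ satisfies the triangle inequality. If $z'$ is generic over $k(z)$, then $\rho(z,z')=T(W)$. Hence $\nu(t)<D$ for $t<T(W)$.

\begin{proposition}\label{isolated}
Let $0<t<T(W)$ and $\nu(t)=0$. Then $z$ is an isolated common zero of the elements $s\in\KK\otimes W_m$ with $\ord_zs>tm$, where $m$ varies. Moreover $T(W)\,t^{D-1}\leq\vol(W)$.
\end{proposition}

\begin{proof}
Let $z'$ be a generic point, over $\overline{k(z)}$, of a component through $z$ of the common zero set. It is generic over $k$. We show that $\rho(z,z')\leq t$, which gives the first assertion.

The space of elements of order at least $a$ at $z$ is defined over $k(z)$. So it suffices to consider $s\in k(z)\otimes W_m$, say of order $a$, and we regard $s$ as a function on $Z\times Z$. A derivative in the first variable stays in $k(z)\otimes W_m$ and lowers the order at $z$ by at most one. Hence all such derivatives of order less than $a-tm$ vanish at $(z,z')$. The closure of $(z,z')$ dominates the second factor, so these derivations span its normal space. Therefore $\ord_{z'}s\geq a-tm$.

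Now let $T'<T(W)$. For suitable $m$ we can choose $s_1,\dots,s_D\in\KK\otimes W_m$ having $z$ as an isolated common zero, with $\ord_zs_1>T'm$ and $\ord_z s_i>tm$. Take $0\neq s_0\in W_m$. The map $(s_1/s_0,\dots,s_D/s_0)$ has degree at least $T't^{D-1}m^D$, by its local multiplicity at $z$. Choose a basis of the corresponding field extension, with common denominator, from some $W_{m_0}$, and multiply it by the monomials of degree $l$ in $s_0,\dots,s_D$. This gives $\dim W_{lm+m_0}\geq T't^{D-1}m^D\binom{l+D}{D}$.
\end{proof}

For a subfield $E\subset k(Z)$, the {\it fibre of $E$ through $z'$} means the locus of $z'$ over the algebraic closure of the image $E(z')$ of $E$.

\begin{proposition}\label{gap}
Suppose that $\nu(t)>0$ and $4^Dt<T(W)$. Then there is a subfield $E$, algebraically closed in $k(Z)$, with $0<\trdeg_kE<D$ and the following properties.\\
(a) $gE=E$ whenever $W$ is almost invariant under $g$.\\
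(b) There are generic points with $\rho(z,z')\leq4^Dt$ such that the locus of $z'$ over $\overline{k(z)}$ is the fibre of $E$ through $z'$.
\end{proposition}

\begin{proof}
The numbers $\nu(4^it)$, $0\leq i\leq D$, lie between $1$ and $D-1$. So $\nu(t')=\nu(4t')=\nu$ for some $t'=4^it$ with $i<D$. Call $(z,z')$ {\it short} if $\rho(z,z')\leq2t'$ and $\trdeg_{k(z)}k(z,z')=\nu$. For a short pair, let $A(z,z')\subset\overline{k(z)}$ be the algebraic closure of the field of definition of the locus of $z'$ over $\overline{k(z)}$.

Let $(z,z')$ and $(z',z'')$ be short. After moving $z''$ by an automorphism over $\overline{k(z')}$, we may assume that it is independent of $z$ over $k(z')$. Since $\rho(z,z'')\leq4t'$, the locus of $z''$ over $\overline{k(z)}$ has dimension at most $\nu$. It therefore coincides with the locus over $\overline{k(z,z')}$, which is the locus over $\overline{k(z')}$. Hence
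$$A(z',z'')\subset\overline{k(z)}\cap\overline{k(z')}.$$
The left side has transcendence degree at least $D-\nu$ and the right side at most $D-\nu$, so they are equal. Thus $A(z',z'')$ does not depend on $z''$, and we denote it by $A_{z'}$. All generic points are conjugate, so $A_z$ is defined for every $z$. It is stable under the automorphisms over $k(z)$, and is therefore the algebraic closure of $A_z\cap k(z)$. This intersection defines $E$. Property (b) holds for any short pair, because $A_{z'}\subset\overline{k(z)}$ and $z'$ has transcendence degree $\nu$ over both fields.

For (a), extend $g|_k$ to an automorphism $\tilde g$ of $\KK$ and put $z^g=\tilde g^{-1}\circ z\circ g$. Almost invariance gives $\rho(z^g,z'^g)\leq2\rho(z,z')$. A short pair with $\rho\leq t'$ is thus sent to a short pair, and $A_{z^g}=\tilde g^{-1}A_z$. This means $gE=E$.
\end{proof}

\begin{corollary}\label{isotropy}
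Let $G=P+M$ be a Zariski decomposition on a model. If the series $H^0(mG)$ is almost invariant under $\sigma$, then
$$4^{-d}\,T(G)\leq\ve(P)\leq\vol(G)^{1/d}\leq T(G).$$
\end{corollary}

\begin{proof}
By irreducibility and Proposition~\ref{gap}, $\nu(t)=0$ for $t<4^{-d}T(G)$. By Proposition~\ref{isolated}, for each curve through $z$ there is a section of some $mP$ which has order greater than $tm$ at $z$ and does not vanish on the curve. Hence $\ve(P)\geq t$.
\end{proof}

The series of $K+\Lambda$ is almost invariant as soon as $K+2\Lambda-\sigma\Lambda$ is big: we multiply by the powers of a section of a multiple of this divisor.\\

\noindent {\it Two independent solutions}\\
Write $k(X\times X)=k(x,y)$, where $k(x)$ and $k(y)$ are two copies of $F$, and let $\sigma$ act on both. We call the system {\it flat} if there are closed rational one-forms $\omega_1,\dots,\omega_d$, independent over $F$, which span a $\sigma$-stable $k$-space.

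\begin{proposition}\label{twosolutions}
Let $k\subset E\subset k(x,y)$ be a $\sigma$-stable field with $\trdeg_kE<2d$. Then $E\subset k(x)$, or $E\subset k(y)$, or the system is flat.
\end{proposition}

\begin{proof}
Decompose the space of one-forms on $X\times X$ as $\Omega_1\oplus\Omega_2$, and let $\cN$ be the $k(x,y)$-span of $dE$. Every $\sigma$-stable subspace of $\Omega_2$ is defined over $k(y)$. Indeed, its Pl\"ucker coordinates in a basis defined over $k(y)$ span a $k(y)$-space to which Proposition~\ref{rigid}(a) applies.

Both the projection of $\cN$ to $\Omega_2$ and the intersection $\cN\cap\Omega_2$ therefore define $\sigma$-invariant distributions on $X$. These have algebraic leaves. For the first, they are the fibres of the functions $\psi(x_0,\cdot)$, $\psi\in E$, for a general point $x_0$. For the second, they are the projections to the second factor of the general fibres of $E$. The first integrals of each distribution form a $\sigma$-stable subfield of $F$. By irreducibility each of the two subspaces is $0$ or $\Omega_2$. The same holds for $\Omega_1$.

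If one projection of $\cN$ is zero, then $E$ lies in $k(x)$ or $k(y)$. Otherwise both projections are onto and both intersections are zero, since $\dim\cN<2d$. Then $\cN$ is the graph of an isomorphism $\Omega_2\to\Omega_1$ commuting with $\sigma$. Apply Proposition~\ref{rigid}(c), with $k'=k(y)$, to the image of $\Omega_{k(y)}$. We find that $\cN$ has a basis
$$\eta_i=\omega_i(x)-\omega'_i(y)\qquad(i=1,\dots,d),$$
where the $\omega_i$ and the $\omega_i'$ are bases of $\Omega_F$, and the $\omega_i$ span a $\sigma$-stable $k$-space.

It remains to show that $d\omega_i=0$. For a transcendence basis $b_1,\dots,b_d$ of $E$ write $db_j=\sum_ia_{ji}\eta_i$. The $E$-span of the $a_{ji}$ is $\sigma$-stable. The field $k(x,y)$ is a finite extension of the function field $E(X)$ of the first factor over $E$. The traces to $E(X)$ of the monomials of a given degree in the $a_{ji}$ span, together with $1$, a finite-dimensional $\sigma$-stable $E$-space. By Proposition~\ref{rigid}(a) they lie in $E$, so the $a_{ji}$ are algebraic over $E$. Consequently $d\eta_i\in\bigwedge^2\cN$. The projection $\bigwedge^2\cN\to\Omega_1\otimes\Omega_2$ is injective, and it kills $d\eta_i=d\omega_i(x)-d\omega_i'(y)$. Hence $d\omega_i=0$.
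\end{proof}

\section{Wronskians along the diagonal}

The next proposition is the core of the paper. In it, $A$ is a divisor which is small compared with $G$, and $h$ describes the action of $\sigma$ on the line bundle $\cO(A)$.

\begin{proposition}\label{wronskian}
There is $\delta>0$, depending only on $d$, with the following property. Let $G=P+M$ be a Zariski decomposition of a big $\Q$-divisor on a model $Y$. Let $A$ be an integral divisor on $Y$, let $h\in F^\times$, and put $V(m,j)=H^0(Y,mG+jA)\subset F$. Suppose that\\
(a) $-G\leq2A\leq G$;\\
(b) $0\leq K+N\leq G$ for some nef $\Q$-divisor $N$;\\
(c) there are $q$ and $w\neq 0$ with $w^{m/q}h^j\,\sigma V(m,j)\subset V(2m,j)$ for $q\,|\,m$ and $|j|\leq m$;\\
(d) $T:=T(G)<\delta$.\\
Then either the system is flat, or there are $r\geq1$ and $\phi\in F^\times$ such that
\begin{align}\label{eigen}
h^r\,\sigma\phi\in k\,\phi .
\end{align}
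In the second case $r$ and $\phi$ can be chosen so that the negative part of $\Theta=rA+\dv\phi$ satisfies $\Theta^-\leq C\,T^{-d/(d+1)}G$.
\end{proposition}

\begin{proof}
We assume $T<1$, and take $m$ large and divisible. By (c) for $j=0$ and Corollary~\ref{isotropy}, $cT^d\leq P^d\leq T^d$.

Let $Z\to Y\times Y$ be the $\Gm$-bundle associated with $\cO(A)\boxtimes\cO(-A)$. Its function field is $k(x,y)(u)$, and it has a canonical section $\Delta=\{x=y,\ u=1\}$ over the diagonal. Put
$$W_m=\bigoplus_{|j|\leq m}V(m,j)\otimes V(m,-j)\,u^j,\qquad \sigma u=u\,\frac{h(x)}{h(y)}.$$
The elements of $W_m$ are sections on $Z$ of the pull-back of $\cO(mG)\boxtimes\cO(mG)$. The series $W$ is invariant under $\Gm(k)$. It is almost invariant under $\sigma$ by (c).\\

\noindent{\it Step 1. Dimensions.} We claim that, for $|j|\leq m$ and $0\leq i\leq m$,
\begin{align}
&c(mT)^d\leq\dim V(m,j)\leq C(mT)^d,\label{dimV}\\
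&h^0\bigl(\cO(2mG)\otimes\Sym^i\Omega_Y\bigr)\leq C(i+1)^{d-1}(mT)^d.\label{dimS}
\end{align}
By (a), the two classes $\frac34G\pm A$ are big. So $\frac34mG+jA$ has a section for all $|j|\leq m$, and $\dim V(m,j)\geq h^0(\frac14 mG)$. This is the lower bound.

For the upper bounds, choose an ample $\Q$-divisor $P'$ so close to $P$ that $G\cdot P'^{d-1}\leq2P'^d\leq4P^d$. Let $\Gamma$ be a general complete intersection curve of members of $|lP'|$, where $l$ is large and independent of $m$. Put $e=P'\cdot\Gamma=l^{d-1}P'^d$. By (b), (F3) and the restriction theorem \cite{MR1982}, the maximal slope of $\Omega_Y|_\Gamma$ is at most $2e$. Hence each bundle $\mathcal{V}$ in \eqref{dimV} and \eqref{dimS} has maximal slope at most $6me$ on $\Gamma$.

Filter $H^0(\mathcal V)$ by the order of vanishing along $\Gamma$. The piece of order $a$ embeds in a sum of $\binom{a+d-2}{d-2}$ copies of $H^0(\Gamma,\mathcal V(-alP'))$. This space has dimension at most $(6me+1)\operatorname{rank}\mathcal V$, and it is zero for $al>6m$. Summing over $a$ gives $h^0(\mathcal V)\leq Cm^dP^d\operatorname{rank}\mathcal V$, which proves the claim. In particular
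$$c\,m^{2d+1}T^{2d}\leq\ell:=\dim W_m\leq C\,m^{2d+1}T^{2d}.$$

\noindent{\it Step 2. Vanishing along $\Delta$.} The conormal bundle of $\Delta$ is an extension of $\cO_Y$ by $\Omega_Y$, and $\cO(mG)\boxtimes\cO(mG)$ restricts to $\cO(2mG)$ on $\Delta$. By \eqref{dimS}, vanishing to order $b\leq m$ along $\Delta$ imposes at most $Cb^{d+1}(mT)^d$ conditions on $W_m$. So for
$$b=\lfloor c_1mT^{d/(d+1)}\rfloor,$$
with $c_1$ small, a subspace of dimension at least $\ell/2$ vanishes to order $b$ along $\Delta$.\\

\noindent{\it Step 3. The Wronskian.} Let $a$ be the largest order of a non-zero element of $\KK\otimes W_m$ at a generic point of $Z$. The bundle of $a$-jets on $Z$ of the above line bundle is $\Gm$-equivariant, so it descends to a bundle $\mathcal J$ on $Y\times Y$. The exterior product of the $a$-jets of a basis of $W_m$ is non-zero by the choice of $a$. Taking a basis of weight vectors, we see that its weight is zero, since the weights $j$ and $-j$ occur equally often. It is therefore a section of $\bigwedge^\ell\mathcal J$ on $Y\times Y$. Taking instead a basis adapted to Step 2, we see that its order $v$ along the diagonal satisfies
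$$v\geq\ell(b-a)/2.$$

Restrict this section to $\{x\}\times Y$, with $x$ generic. There $\mathcal J^{\otimes\ell}$ has a filtration by subbundles whose quotients are direct summands of $\cO(\ell mG)\otimes\Omega_Y^{\otimes i}$ with $i\leq\ell a$. We obtain a non-zero section of one of these bundles which vanishes to order at least $v$ at $x$. On the blow-up $Y'$ at $x$, with exceptional divisor $\mathcal E$, it gives a non-zero map $\cO(v\mathcal E-\ell mG)\to\Omega_{Y'}^{\otimes i}$. By (F3) on $Y'$ and (b),
$$v\mathcal E-\ell mG\leq i\,(G+(d-1)\mathcal E).$$
Hence $v\leq(\ell m+\ell a)T+\ell a(d-1)$. Comparison of the two bounds gives $b\leq2mT+(2d+1)a$. If $\delta$ is small, it follows that
\begin{align}\label{tau}
a\geq\tau m,\qquad\mbox{where }\tau=c_2T^{d/(d+1)}.
\end{align}

\noindent{\it Step 4. An invariant fibration of $Z$.} We have $T(W)\geq\tau$ and $\vol(W)\leq CT^{2d}$. Put $t=C_3T^{(2d+1)/(2d+2)}$, with $C_3$ so large that $\tau t^{2d}>\vol(W)$. If $\delta$ is small, then
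$$4^{2d+1}t+3T\leq\tau/4.$$
Proposition~\ref{isolated} gives $\nu(t)>0$. Proposition~\ref{gap} then provides a subfield $E\subset k(Z)$ with $\trdeg_kE\leq2d$, stable under $\sigma$ and $\Gm(k)$, and points $z$ and $z'=(x',y',u')$ as in its part (b). By \eqref{tau} there is a non-zero $s\in k(z)\otimes W_m$ with $\ord_zs\geq\tau m$. It vanishes to order at least $\frac34\tau m$ along the fibre $\Sigma$ of $E$ through $z'$.

Suppose that $E\subset k(x,y)$. Then $\Sigma$ is $\Gm$-stable, so each weight component of $s$ has order at least $\frac34\tau m$ at $(x',y')$. But by (a), non-zero elements of $\KK\otimes V(m,j)\otimes V(m,-j)$ have order at most $3mT$ at a generic point. This is a contradiction, so $E\not\subset k(x,y)$.

For $\psi\in E$, the rational function $\lambda\mapsto\psi(x,y,\lambda u)$ takes values in $E$ at infinitely many points of $k$, so it lies in $E(\lambda)$. Its Laurent coefficients at $\lambda=0$ are weight vectors in $E$. Hence $E$ contains an element $\Phi=\phi(x,y)u^r$ with $r\geq1$ and $\phi\neq0$. The field $E_0=E\cap k(x,y)$ is $\sigma$-stable, has transcendence degree less than $2d$, and $E$ is algebraic over $E_0(\Phi)$.

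Assume that the system is not flat. By Proposition~\ref{twosolutions} and the symmetry $(x,y,u)\mapsto(y,x,u^{-1})$, we may suppose that $E_0\subset k(y)$. The element $\sigma\Phi/\Phi$ has weight zero, so it lies in $k(y)$. Thus $h(x)^r\sigma\phi\in k(y)\phi$. By Proposition~\ref{rigid}(b), $\phi(x,y)$ is the product of a function of $y$ and a function of $x$. The latter, which we again call $\phi$, satisfies \eqref{eigen}.\\

\noindent{\it Step 5. The size of $\Theta$.} The fibre $\Sigma$ contains a component of $\{y=y',\ \phi(x)u^r=\lambda\}$, for some $\lambda\in\KK^\times$. Replacing $\phi u^r$ by a root if necessary, we may assume that $\phi u^r-\lambda$ is irreducible in $\KK(Y)[u]$. This preserves \eqref{eigen}.

Expand $s$ in local coordinates at $y=y'$ and take a non-zero coefficient of lowest order. That order is at most $\frac32mT$. We obtain a Laurent polynomial $\sum_js_ju^j$, with $s_j\in\KK\otimes V(m,j)$, which equals $(\phi u^r-\lambda)^{b'}\sum_js'_ju^j$ for some $b'\geq\tau m/2$.

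For a prime divisor $\Gamma$ on $Y_\KK$, extend $\ord_\Gamma$ to the Gauss valuation for which the value of $u$ is the coefficient of $\Gamma$ in $A$. The value of $\phi u^r-\lambda$ is minus the coefficient of $\Gamma$ in $\Theta^-$. It follows that $s_j'\in H^0(mG+jA-b'\Theta^-)$ for every $j$. Some $s_j'$ with $|j|\leq m$ is non-zero, so $b'\Theta^-\leq\frac32mG$ and $\Theta^-\leq3\tau^{-1}G$.
\end{proof}

\section{Invariant volume forms}

To apply Proposition~\ref{wronskian} to the canonical bundle we need a suitable polarisation. For a small rational $\xi>0$ put
\begin{align}\label{Lp}
L_p=\sum_{n=0}^p(1+\xi)^{-n}\sigma^nH .
\end{align}
This divisor is nef and big, and $(1+\xi)L_{p+1}-\sigma L_p=(1+\xi)H$. By (F1), $\sigma^nH$ is at most a constant multiple of $\deg_1(n)H$. Since the entropy is zero, for $p$ large we have
\begin{align}\label{almost}
\sigma L_p\leq(1+\xi)L_p,\qquad L_p\leq L_{p+i}\leq(1+\xi)L_p\quad(i\geq0).
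\end{align}

\begin{proposition}\label{small}
Let $\delta'>0$. If $\xi$ is sufficiently small and $p$ is sufficiently large in terms of $\xi$, then some positive rational multiple $L$ of $L_p$ satisfies
$$K+L\geq0,\qquad T(K+2L)<\delta'.$$
\end{proposition}

\begin{proof}
We assume $\xi\leq1/4$. Suppose first that $K$ is pseudo-effective. It is not big, since the spaces of pluricanonical forms have dimension at most one by Proposition~\ref{rigid}(a). So $\vol(K+2\lambda L_p)\to0$ as $\lambda\to0$, and Corollary~\ref{isotropy} gives the assertion.

Now suppose that $K$ is not pseudo-effective. Multiply all the $L_{p+i}$ by a common rational factor so that, for $L=L_p$, the divisor $K+L$ is big and $K+(1-\xi)L$ is not pseudo-effective. We work on one model on which all the divisors below and their Zariski decompositions are defined.

For rational $\eta$ with $2\xi\leq\eta\leq1$, let $G_\eta=K+(1+\eta)L$, and let $P_\eta$ be its nef part. The series of $G_\eta$ is almost invariant, because $(1+\eta)(1-\xi)\geq1$. The divisor $K+P_\eta/(2\eta)$ is not pseudo-effective, because it is at most a multiple of $K+\frac{1+\eta}{1+2\eta}L$ and $\frac{1+\eta}{1+2\eta}\leq1-\xi$. By (F4) and Corollary~\ref{isotropy},
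\begin{align}\label{Teta}
T(G_\eta)\leq C\eta .
\end{align}

Assume that $T(G_1)\geq\delta'$. Then $\ve(P_1)\geq4^{-d}\delta'$. We shall construct a finite-dimensional $\sigma$-stable space of anti-pluricanonical forms. Below we choose $\eta\leq 1/3$ and integers $\mu,I$ in terms of $d$ and $\delta'$ only. We then require $\xi$ to satisfy $2\xi\leq\eta$ and $(1+\eta)(1+\xi)^{I+1}\leq1+2\eta$. For $0\leq i\leq I$ put
$$\Lambda_i=(1+\eta)(1+\xi)^iL_{p+i},\qquad K+\Lambda_i=P^{(i)}+M^{(i)}.$$
By \eqref{almost}, $L\leq\Lambda_i\leq(1+2\eta)L$. Let $S_i$ be the space of rational sections of $\cO(-\mu K)$ which are regular outside $\Supp M^{(i)}$. By (F2) it does not depend on the model. Both $\Lambda_{i+1}-\Lambda_i$ and $\Lambda_{i+1}-\sigma\Lambda_i$ are nef, so (F2) also gives
\begin{align}\label{chain}
S_{i+1}\subset S_i\cap\sigma S_i .
\end{align}

{\it Lower bound.} Write $P+M$ for $P^{(I)}+M^{(I)}$. We have
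$$P+\eta P_1\leq G_{2\eta}+\eta G_1\leq(1+\eta)G_{3\eta}.$$
So $(P+\eta P_1)^d\leq(C\eta)^d$ by \eqref{Teta}, and $P\cdot P_1^{d-1}\leq C\eta$. Since $P_1^d\geq(4^{-d}\delta')^d$, (F1) allows us to choose $\eta$ so that $P\leq P_1/4$. From $2P+2M\geq K+G_1\geq K+P_1$ we get $-K+2M\geq P_1/2$. Choose $\mu$ with $(\mu+1)4^{-d}\delta'/2>d+1$. Applying (F5) to $B=-(\mu+1)K+\lceil2(\mu+1)M\rceil$ gives $\dim S_I\geq2$.

{\it Upper bound.} Here $K+\Lambda_0=G_\eta$. Let a non-zero $s\in\KK\otimes S_0$ have order $a$ at a generic point. For small $\beta>0$ the divisor $M^{(0)}+\beta\dv s$ is effective, with multiplicity $\beta a$ at that point. Hence the function $f(t)=T(G_\eta+tK)$ satisfies $f(-\beta\mu)\geq f(0)+\beta a$. This function is concave and positive on $[-1,\eta]$. Therefore $a/\mu\leq f(0)/\eta\leq C$ by \eqref{Teta}. So $\dim S_0$ is bounded in terms of $d$ and $\mu$, and we take $I$ to be such a bound.

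The $I+1$ nested spaces $S_i$ have dimensions between $2$ and $I$, so $S_{i+1}=S_i$ for some $i$. By \eqref{chain}, $\sigma S_i=S_i$. This contradicts Proposition~\ref{rigid}(a).
\end{proof}

\begin{theorem}\label{volumeform}
Let $(F,\sigma)$ be an irreducible difference system of order $d$, of zero entropy and with unbounded degrees. Then there are $r\geq1$ and a non-zero form $\omega\in(\bigwedge^d\Omega_{F/k})^{\otimes r}$ such that $\sigma\omega\in k\,\omega$. Any two such forms have proportional powers.
\end{theorem}

\begin{proof}
Take a rational volume form $\omega_0\neq0$ and write $\sigma\omega_0=h\omega_0$. Choose $L$ as in Proposition~\ref{small}, with $\xi\leq1/4$ and $\delta'=\delta/2$. On a sufficiently high model we apply Proposition~\ref{wronskian} to
$$A=K=\dv\omega_0,\qquad G=2K+4L,\qquad N=L.$$
Conditions (a), (b) and (d) follow from $K+L\geq0$ and $T(K+2L)<\delta/2$.

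For (c), note that $V(m,j)\,\omega_0^{2m+j}$ is the space of sections of $(2m+j)K+4mL$. It is independent of the model, because $2m+j\geq0$. Its image under $\sigma$ is the corresponding space for $\sigma L$. The divisor $2K+8L-4\sigma L\geq2K+3L$ is big. Multiplication by the $(m/q)$-th power of a section of $q(2K+8L-4\sigma L)$ sends this image into $V(2m,j)\,\omega_0^{4m+j}$. This is (c).

If the system is flat, take $\omega=\omega_1\wedge\dots\wedge\omega_d$. Otherwise take $\omega=\phi\,\omega_0^r$, with $\phi$ as in \eqref{eigen}. Finally, the quotient $\psi$ of two such forms of the same weight satisfies $\sigma\psi\in k\psi$. It is constant by Proposition~\ref{rigid}(a), applied to $k+k\psi$.
\end{proof}

\begin{corollary}
Suppose in addition that $\sigma$ is a pseudo-isomorphism of a model $X$, that is, it permutes the prime divisors of $X$. Then $\omega$ determines a decomposition $-K_X\sim_\Q\sum_im_iD_i$, $m_i\in\Q$, which is preserved by $\sigma$.
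\end{corollary}

\begin{proof}
Take $-\frac1r\dv\omega$.
\end{proof}

Without irreducibility we obtain the following structure.

\begin{corollary}
Every difference system of zero entropy is a tower of irreducible systems, each defined over the algebraic closure of the preceding one. Each of them has bounded degrees or preserves a form as in Theorem~\ref{volumeform}.
\end{corollary}

\begin{proof}
Let $E\subset F$ be a $\sigma$-stable subfield of minimal positive transcendence degree over $k$, algebraically closed in $F$. It is an irreducible system over $k$. After extending $\sigma$ to $\overline E$, the compositum $\overline EF$ is a system over $\overline E$ of smaller order. The degree of a function on the base, or on the generic fibre, is at most a constant times its degree on $X$. So both systems have zero entropy, and we conclude by Theorem~\ref{volumeform} and induction.
\end{proof}

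\begin{remark}
The assumption on the entropy cannot be dropped, even when a space of initial conditions exists. Bedford and Kim \cite{BK2009} found an automorphism of a rational surface with positive entropy and no invariant curve. It is irreducible, and it preserves no form $\omega$, since the poles of $\omega$ would be invariant.
\end{remark}

\section{Space of initial conditions and degree growth}

We say that $\sigma$ {\it acts by isomorphisms} on a model $X$ if it permutes the local rings of $X$. For \eqref{system} this means that the mapping is an isomorphism $X_a\to X_{\bar a}$ for generic $a$, as in Sakai's theory.

\begin{theorem}\label{quadratic}
Let $\sigma$ act by isomorphisms on a smooth projective rational variety $X$ of dimension $d$ with $-K_X$ pseudo-effective. Suppose that the system has zero entropy and unbounded degrees, and that all powers of $\sigma$ are irreducible. Then $d$ is even, and
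$$\deg_i(n)\asymp n^{2\min(i,\,d-i)}\qquad(0\leq i\leq d).$$
Moreover, the limit of $\sigma^nH/n^2$ is an invariant nef class of numerical dimension $d/2$.
\end{theorem}

\begin{proof}
In this proof the constants may depend on $X$, $\sigma$ and $H$, and $H$ is ample on $X$. The group $\pic(X)$ is free of finite rank, and $\sigma$ has spectral radius one on it. By Kronecker's theorem we may replace $\sigma$ by a power which is unipotent. Put $\beta_i=(\log\sigma)^iH$, and let $e\geq1$ be the largest index with $\beta_e\neq0$. The limits of $\sigma^{\pm n}H/n^e$ are both nef, so $e=2s$ is even. Let
$$\theta=\beta_{2s},\qquad\alpha=\beta_{2s-1},\qquad\mbox{so that}\quad\sigma\theta=\theta,\quad\sigma\alpha=\alpha+\theta .$$
After scaling $H$, these classes are integral. Let $L=L_p$ be as in \eqref{Lp}, with $\xi=1/n$ and $p$ large in terms of $n$. It is ample on $X$.\\

\noindent{\it Step 1. Sizes of $\theta$ and $\alpha$.} For $0\leq l<n$, solve the Vandermonde system
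$$\sigma^{l+an}H=\sum_i\frac{(an)^i}{i!}\,\sigma^l\beta_i\qquad(a=0,\dots,2s).$$
This gives $\pm n^i\sigma^l\beta_i\leq C\sum_a\sigma^{l+an}H$. Summing over $l$, first for $i=2s$ and then for $i=2s-1$, we obtain
\begin{align}\label{sizes}
0\leq n^{2s+1}\theta\leq CL,\qquad\pm n^{2s}\alpha\leq CL .
\end{align}

\noindent{\it Step 2. The volume of $L$.} The span $U$ of the $\beta_i$ is an irreducible $\mathfrak{sl}_2$-module, with raising operator $\log\sigma$, in which $\beta_i$ has weight $2i-2s$. The intersection form on $\Sym^dU$ is $\sigma$-invariant, so it kills the image of the raising operator. This image contains all positive weights. Hence $\beta_{i_1}\cdots\beta_{i_d}=0$ if $\sum i_j>sd$. Since $L=\sum_iO(n^{i+1})\beta_i$, we get $L^d\leq Cn^{(s+1)d}$.

Let $J$ be the weight zero part of the intersection form. It is $\mathfrak{sl}_2$-invariant. If $J=0$, then $L^d\leq Cn^{(s+1)d-1}$. By Corollary~\ref{isotropy},
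\begin{align}\label{bad}
n^{-2s}\,T(L)\to0\quad(n\to\infty)\qquad\mbox{if }s\geq2\mbox{ or }J=0.
\end{align}
We show in the next two steps that this limit relation is impossible. Assume that it holds.\\

\noindent{\it Step 3. An invariant divisor in the class $\theta$.} The system is not flat. Otherwise the polar locus $\Gamma$ of the forms $\omega_i$ would be $\sigma$-stable. As $X$ is rational, a closed one-form regular on $X\setminus\Gamma$ has the shape $d\psi_0+\sum_jc_j\,d\log\psi_j$ with all $\psi_j$ regular on $X\setminus\Gamma$. But $H^0(X,m\Gamma)=k$ for all $m\geq0$, by Proposition~\ref{rigid}(a).

By Proposition~\ref{small} there are $\lambda=\lambda(n)>0$ such that $K+\lambda L\geq0$ and $T(\lambda L)\leq T(K+2\lambda L)\to0$. Put $G=C_1(\lambda+n^{-2s})L$ with a large constant $C_1$. Then $T(G)\to0$. Condition (b) of Proposition~\ref{wronskian} holds with $N=\lambda L$, since $K\leq0$.

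Let $A$ be a divisor of class $\theta$, and write $\sigma A=A+\dv h$. Condition (a) follows from \eqref{sizes}. Condition (c) holds because $h^j\sigma V(m,j)=H^0(m\sigma G+jA)$ and $2G-\sigma G$ is big. For large $n$ we thus obtain $\Theta=rA+\dv\phi$, and \eqref{eigen} says that $\sigma\Theta=\Theta$. The $\Q$-divisor $\Theta_0=\Theta/r$ does not depend on $n$, because an invariant principal divisor is zero by Proposition~\ref{rigid}(a). Its class is $\theta$, so the last assertion of Proposition~\ref{wronskian} gives
$$|\Theta_0|:=\Theta_0^++\Theta_0^-\leq C\,T(G)^{-d/(d+1)}G .$$

\noindent{\it Step 4. The class $\alpha$.} Fix $r_0\geq1$ such that $r_0\Theta_0$ is integral. Let $A'$ be a divisor of class $r_0\alpha$, and write $\sigma A'=A'+r_0\Theta_0+\dv h'$. Let $G'$ be a rational multiple of $G$ close to $C_2T(G)^{-d/(d+1)}G$, with $C_2$ a large constant. Then $T(G')\to0$, and $G',A'$ satisfy (a) and (b). For $|j|\leq m$,
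$$h'^j\sigma H^0(mG'+jA')\subset H^0(m\sigma G'+mr_0|\Theta_0|+jA'),$$
and $2G'-\sigma G'-r_0|\Theta_0|$ is big. So (c) holds as well.

Proposition~\ref{wronskian} now gives a divisor $\Theta'$ of class $r'r_0\alpha$, $r'\geq1$, with $\sigma\Theta'=\Theta'+r'r_0\Theta_0$. Hence $\sigma$ permutes the finitely many components of $\Supp\Theta'\cup\Supp\Theta_0$. Some power $\sigma^l$, $l\geq1$, fixes $\Theta'$. This contradicts $\sigma^l\alpha=\alpha+l\theta$.\\

\noindent{\it Step 5. Conclusion.} By \eqref{bad} we have $s=1$ and $J\neq0$. The invariant polynomials on the 3-dimensional $\mathfrak{sl}_2$-module are generated by a quadratic form, which pairs $\beta_0$ with $\beta_2$. So $d$ is even, and $J$ is a non-zero multiple of the $(d/2)$-th power of this form. In particular $\theta^{d/2}\cdot H^{d/2}\neq0$, while $\theta^{d/2+1}\cdot H^{d/2-1}=0$ by Step 2. Thus $\theta$ has numerical dimension $d/2$.

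For $i\leq d/2$, the polynomial $\deg_i(n)=(H+n\alpha+\frac12n^2\theta)^i\cdot H^{d-i}$ has degree exactly $2i$. For $i\geq d/2$ we use $\deg_i(n)=\deg_{d-i}(-n)$. Passing back from the power of $\sigma$ to $\sigma$ changes the degrees only by bounded factors. The last assertion is to be read for this unipotent power.
\end{proof}

\begin{remark}
For a second-order discrete Painlev\'e equation one has $s=1$ and $T(L)\asymp n^2$. The class $\alpha$ then just fails to be small enough for Proposition~\ref{wronskian}. The proof shows that every system in Theorem~\ref{quadratic} lies exactly on this border.
\end{remark}

\section{Concluding remarks}

We have shown that, in every order, an irreducible system of zero entropy either has bounded degrees or preserves a volume form. On an anti-canonical space of initial conditions on which the time evolution is biregular, irreducibility of the iterates further forces even order and quadratic growth.

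Three questions are left open. The first is whether Theorem~\ref{quadratic} holds for pseudo-isomorphisms, such as those of \cite{CT2019}. Our estimate of the volume of $L$ uses the invariance of the intersection form on $\pic(X)$, which flips destroy. The second is whether the zeros of $\omega$ can always be removed by a change of model. This would make the assumption on $-K_X$ superfluous. The third is whether $\omega$ is a power of an invariant symplectic form. The even order and the numerical dimension $d/2$ are what one expects from a deformation of a Lagrangian fibration, but our argument does not produce the two-form.

\end{document}
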